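\documentclass[11pt,oneside,reqno]{article}

\usepackage[paper=a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Ps}{\mathbb{P}^{(s)}_{\nu}}
\newcommand{\Es}{\mathbb{E}^{(s)}_{\nu}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}

\title{A Direct Proof of the Convergence of Estimators for Selection in Wright--Fisher Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Wright--Fisher diffusion models the frequency of an allele under selection, mutation and random mating. Sant, Jenkins, Koskela and Span\`o showed that, when its path is observed continuously, the maximum likelihood and Bayesian estimators of the selection parameter are consistent and asymptotically normal with convergent moments, uniformly over compact sets, and are asymptotically efficient. In this article we give a short, self-contained proof of their theorem. The rescaled error of either estimator is bounded, path by path, by a single random variable with Gaussian tails, and the rest follows from a deterministic compactness argument. Neither the Ibragimov--Has'minskii theorems nor estimates on hitting times are needed. The proof also removes one hypothesis on the initial distribution and gives a Gaussian tail bound for finite observation times.
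\end{abstract}

\section{Introduction}

A basic task in population genetics is to measure the strength of natural selection from the way an allele's frequency changes over time. For large populations the standard model of this frequency is the Wright--Fisher diffusion, given in \eqref{SDE} below. We consider one path of it, observed without error on $[0,T]$, with known positive mutation rates and an unknown selection parameter $s$, and we let $T\to\infty$.

Watterson \cite{Watterson} studied the maximum likelihood (ML) estimator of $s$ in the model without mutation. With mutation the process is ergodic, but its diffusion coefficient vanishes at the boundary, which puts it outside the general results of Kutoyants \cite{Kuto}. Sant, Jenkins, Koskela and Span\`o \cite[Theorem 3.2]{SJKS} nevertheless obtained the full first-order asymptotics of the ML and Bayesian estimators, uniformly in $s$ over compact sets. Their proof derives uniform ergodicity from a deviation inequality based on regeneration, together with recursions for the moments of hitting times. It then establishes local asymptotic normality and two Hellinger-type bounds on the likelihood ratio, and concludes by four theorems of Ibragimov and Has'minskii \cite{IH}. We know of no other proof of the whole statement. Jenkins \cite{Jenkins} has since treated joint ML estimation of mutation and selection from a fixed starting point, proving consistency and a central limit theorem in certain submodels.

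Here we prove the theorem of \cite{SJKS} directly. The likelihood is a Gaussian function of $s$ multiplied by the initial density, and three observations make this enough. First, one application of It\^o's formula shows that the observed information lies within $O(T^{-1/2})$ of the Fisher information. Second, the Hellinger condition assumed in \cite{SJKS} makes the square root of the initial density H\"older continuous in $s$, which controls the non-Gaussian factor. Third, the local parameter ranges over a set of size $O(T^{1/2})$, so the error in the information perturbs the log-likelihood by at most a \emph{linear} term. The likelihood ratio therefore has a Gaussian envelope on almost every path, and no large deviation estimate for it is required.

Several ingredients are classical. The use of the Poisson equation for time averages goes back at least to Bhattacharya \cite{Bhatt}. It gives concentration inequalities in \cite{GO,AS,ChoiLi}, and Choi and Li \cite{ChoiLi} apply theirs to the neutral Wright--Fisher (Jacobi) diffusion. The H\"older estimate is the one-dimensional Sobolev embedding, proved with the sums of F.~Riesz \cite{Riesz}. The comparison of posterior risks is adapted from the proof of \cite[Theorem I.5.2]{IH}, and the closing reflection argument is a strict one-dimensional form of Anderson's lemma \cite{Anderson}. Deducing asymptotics from a nearly quadratic log-likelihood is Le Cam's point of view, for which see \cite{Geyer}. The closest general scheme is Yoshida's simplified quasi-likelihood analysis \cite{Yoshida}, which assumes a twice differentiable log-likelihood and treats the ML estimator and the posterior mean; see \cite{Ogihara} for general losses. Our contribution is the pathwise reduction in Proposition \ref{Pathwise}. Every ingredient just mentioned is proved below in the form we need. Beyond basic limit theorems, we quote only the well-posedness of \eqref{SDE}, It\^o's formula, Girsanov's theorem and the exponential martingale facts \eqref{ExpMart}.

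The article is organised as follows. Section \ref{ErgSection} introduces the diffusion and gives the ergodic estimate. Section \ref{EstSection} defines the estimators and proves the main result, Theorem \ref{Main}. Section \ref{Discussion} contains a short discussion, and Appendix \ref{Appendix} proves the ergodic estimate.

\section{Uniform ergodicity for the Wright--Fisher diffusion}\label{ErgSection}

Fix mutation parameters $\theta_1,\theta_2>0$ and a bounded open set $\cS\subset\mathbb{R}$ of diameter $D$. For $s\in\cS$ the Wright--Fisher diffusion is the unique $[0,1]$-valued solution (see \cite[Chapter IV, Theorem 3.2]{IW}) of
\begin{equation}\label{SDE}
dX_t=\mu(s,X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0\sim\nu,
\end{equation}
where
\[
\mu(s,x)=\tfrac12\big(sx(1-x)-\theta_2x+\theta_1(1-x)\big),\qquad \sigma(x)=\sqrt{x(1-x)}.
\]
We write $\Ps$ and $\Es$ for its law and expectation. The stationary density and the Fisher information are
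\[
f_s(x)=\frac{1}{G_s}e^{sx}x^{\theta_1-1}(1-x)^{\theta_2-1},\qquad I(s)=\frac14\int_0^1x(1-x)f_s(x)\,dx,
\]
where $G_s$ is the normalising constant. The function $I$ is smooth and strictly positive on $\mathbb{R}$. The normalised score and observed information are
\[
\Delta_T=\frac{1}{2\sqrt T}\int_0^T\sigma(X_t)\,dW_t,\qquad J_T=\frac1{4T}\int_0^T\sigma^2(X_t)\,dt\leq\frac1{16}.
\]
We regard $\Delta_T$ as a function of $s$ and of the path, through $\int_0^T\sigma(X_t)\,dW_t=X_T-X_0-\int_0^T\mu(s,X_t)\,dt$.

Recall \cite[Chapters IV and VIII]{RY} that if $M$ is a continuous local martingale with $M_0=0$ and $\langle M\rangle_T\leq\beta$ for a constant $\beta>0$, then for $y\in\mathbb{R}$ and $r\geq0$,
\begin{equation}\label{ExpMart}
\mathbb{E}\big[e^{iyM_T+y^2\langle M\rangle_T/2}\big]=1,\qquad \mathbb{P}\big[|M_T|>r\big]\leq2e^{-r^2/(2\beta)}.
\end{equation}
Both apply to $\Delta_T$, which is the terminal value of a martingale with quadratic variation $J_T$. The only ergodic property we need is the following.

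\begin{thm}\label{Erg}
There are constants $C,c>0$ such that, for all $s\in\cS$, all initial distributions $\nu$, all $T\geq1$ and all $r\geq0$,
\[
\Ps\big[\sqrt T\,|J_T-I(s)|>r\big]\leq Ce^{-cr^2}.
\]
\end{thm}

\noindent The proof is in Appendix \ref{Appendix}.

\begin{corr}\label{CLT}
Let $T_n\to\infty$ and $s_n\to s$ in $\cS$. For any initial distributions, the law of $\Delta_{T_n}$ under the parameter $s_n$ converges weakly to $N(0,I(s))$.
\end{corr}

\begin{proof}
The variables $J_{T_n}$ are bounded, and converge to $I(s)$ in probability by Theorem \ref{Erg}. So by \eqref{ExpMart}, with expectations taken under $s_n$,
\[
\Big|e^{y^2I(s)/2}\,\mathbb{E}\big[e^{iy\Delta_{T_n}}\big]-1\Big|\leq\mathbb{E}\Big|e^{y^2I(s)/2}-e^{y^2J_{T_n}/2}\Big|\longrightarrow0.\qedhere
\]
\end{proof}

\section{Properties of the ML \& Bayesian estimators}\label{EstSection}

The initial distribution may depend on $s$. We assume it has a density $\nu(s,\cdot)$ with respect to a fixed measure $\lambda$ on $[0,1]$, and that:
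\begin{enumerate}[{N}1.]
\item For each $x$, the function $s\mapsto\nu(s,x)$ is positive and continuous on $\cS$.
\item There is a constant $C_\nu$ such that, for all $s,s'\in\cS$,
\[
\int\big|\nu(s,x)^{1/2}-\nu(s',x)^{1/2}\big|^2\lambda(dx)\leq C_\nu|s-s'|^2.
\]
\end{enumerate}
Since $(\mu(s,x)-\mu(0,x))/\sigma(x)=s\sigma(x)/2$ is bounded, Girsanov's theorem applies. Relative to the neutral diffusion started from $\lambda$, the likelihood is
\[
L_T(s)=\nu(s,X_0)\exp\Big\{\frac s2\Big(X_T-X_0-\int_0^T\mu(0,X_t)\,dt\Big)-\frac{s^2}8\int_0^T\sigma^2(X_t)\,dt\Big\}.
\]
With $\rho(s')=\nu(s',X_0)/\nu(s,X_0)$, the likelihood ratio function is therefore
\begin{equation}\label{Z}
Z_{T,s}(u):=\frac{L_T(s+u/\sqrt T)}{L_T(s)}=\rho\Big(s+\frac u{\sqrt T}\Big)\exp\Big\{u\Delta_T-\frac{u^2}2J_T\Big\}.
\end{equation}
By Proposition \ref{Holder} below, $\nu(\cdot,X_0)$ and hence $L_T$ almost surely extend continuously to the closure $\bar\cS$. The \emph{ML estimator} $\hat s_T$ is a maximiser of $L_T$ on $\bar\cS$.

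Let $\mathscr{W}_p$ be the class of loss functions $\ell:\mathbb{R}\to[0,\infty)$ that are even, non-decreasing on $[0,\infty)$, continuous at $0$ with $\ell(0)=0$, not identically zero, and of at most polynomial growth. Such a loss may be bounded, non-convex or discontinuous. Let $p$ be a prior density which is continuous on $\bar\cS$ and positive on $\cS$. For $\ell\in\mathscr{W}_p$, the \emph{Bayesian estimator} $\tilde s_T$ minimises $\int_\cS\Es[\ell(\sqrt T(\bar s_T-s))]\,p(s)\,ds$ over estimators $\bar s_T$. By Fubini's theorem, it almost surely minimises the continuous function
\[
s'\mapsto\int_\cS\ell\big(\sqrt T(s'-s)\big)\,p(s)L_T(s)\,ds.
\]
For both estimators, ties may be broken in any measurable way. We can now state the main result.

\begin{thm}\label{Main}
Assume N1 and N2. Let $\bar s_T$ be the ML or the Bayesian estimator, put $\bar u_T=\sqrt T(\bar s_T-s)$, and let $\zeta\sim N(0,1)$. For every compact $\cK\subset\cS$ the following hold.
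\begin{enumerate}[(i)]
\item There are $C,c>0$ such that, for all $T\geq1$ and $r\geq0$,
\[
\sup_{s\in\cK}\Ps\big[|\bar u_T|>r\big]\leq Ce^{-cr^2}.
\]
In particular, $\bar s_T$ is consistent uniformly on $\cK$.
\item If $g:\mathbb{R}\to\mathbb{R}$ is Borel, continuous Lebesgue-almost everywhere and of at most polynomial growth, then
\[
\lim_{T\to\infty}\sup_{s\in\cK}\Big|\Es\big[g(\bar u_T)\big]-\mathbb{E}\big[g(I(s)^{-1/2}\zeta)\big]\Big|=0.
\]
In particular, uniformly on $\cK$, $\bar u_T$ converges in distribution to $N(0,I(s)^{-1})$, and its absolute moments of every positive order converge to those of the limit.
\end{enumerate}
Moreover, $\bar s_T$ is asymptotically efficient: for all $\ell\in\mathscr{W}_p$ and $s_0\in\cS$,
\begin{equation}\label{Eff}
\lim_{\delta\to0}\lim_{T\to\infty}\sup_{|s-s_0|<\delta}\Es\big[\ell(\bar u_T)\big]=\mathbb{E}\big[\ell(I(s_0)^{-1/2}\zeta)\big].
\end{equation}
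Conditions N1 and N2 hold for the stationary initial distribution.
\end{thm}

\begin{remark}
Theorem \ref{Main} contains \cite[Theorem 3.2]{SJKS}, which makes three assumptions on $\nu$. The first is N1. Another bounds the integral in N2, taken at $s+u/\sqrt T$ and $s+v/\sqrt T$, by $C_2|u-v|^2$; any single value of $T$ then gives N2 with $C_\nu=C_2T$. The remaining one is a tail bound on $\log\rho$, which we do not need. Every loss admitted in \cite{SJKS} belongs to our class $\mathscr{W}_p$.

Positivity of the prior is implicit in \cite{SJKS} and cannot be dropped. For $\cS=(-1,1)$, $p(s)=2\max\{s,0\}$ and quadratic loss, $\tilde s_T$ is never negative and so is inconsistent at $s<0$. Our proof of (i) and (ii) uses positivity only on $\cK$.
\end{remark}

We first turn N2 into a pointwise estimate.

\begin{prop}\label{Holder}
There is a measurable $H:[0,1]\to[0,\infty]$ with $\int H\,d\lambda\leq C_\nu D$ such that, whenever $H(x)<\infty$,
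\[
\big|\nu(s,x)^{1/2}-\nu(s',x)^{1/2}\big|^2\leq H(x)\,|s-s'|\qquad\text{for all }s,s'\in\cS.
\]
\end{prop}

\begin{proof}
Take a dense sequence of distinct points of $\cS$, write its first $n$ terms in increasing order as $s_{n,1}<\dots<s_{n,n}$, and set
\[
H_n(x)=\sum_{j=1}^{n-1}\frac{\big|\nu(s_{n,j+1},x)^{1/2}-\nu(s_{n,j},x)^{1/2}\big|^2}{s_{n,j+1}-s_{n,j}},\qquad H=\liminf_{n\to\infty}H_n.
\]
By N2 we have $\int H_n\,d\lambda\leq C_\nu D$, and Fatou's lemma gives the same bound for $H$. By Cauchy--Schwarz, the claimed inequality holds with $H_n$ in place of $H$ when $s$ and $s'$ are among the first $n$ points. It therefore holds with $H$ on the dense sequence, and by N1 on all of $\cS$.
\end{proof}

From now on $\cK$ is fixed, $s\in\cK$ and $T\geq1$. The constants $C,c>0$ may change from line to line, but never depend on $s$, $T$ or the path. Put $Y=H(X_0)/\nu(s,X_0)$. Then $\Es[Y]\leq C_\nu D$, and almost surely
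\begin{equation}\label{rho}
\big|\rho(s')^{1/2}-1\big|^2\leq Y|s'-s|\qquad\text{for all }s'\in\bar\cS.
\end{equation}
We collect everything that has to be controlled in the single variable
\[
R=1+|\Delta_T|+\sqrt T\,|J_T-I(s)|+\sqrt{\log(1+Y)}.
\]
Its three random terms have Gaussian tails, by \eqref{ExpMart}, Theorem \ref{Erg} and Markov's inequality respectively. Hence
\begin{equation}\label{Rtail}
\Ps[R>r]\leq Ce^{-cr^2},\qquad r\geq0.
\end{equation}
The next result is deterministic. In it we consider only paths for which $H(X_0)<\infty$ and $\bar s_T$ has its defining optimality property; the others form a null set.

\begin{prop}\label{Pathwise}
Both estimators have the following properties.
\begin{enumerate}[(a)]
\item $|\bar u_T|\leq CR$.
\item For all $N,\varepsilon>0$ there is $T_0$ such that $|\bar u_T-\Delta_T/I(s)|\leq\varepsilon$ whenever $T\geq T_0$, $s\in\cK$ and $R\leq N$.
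\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{Main}]
Part (i) follows from (a) and \eqref{Rtail}, and consistency follows on taking $r=\varepsilon\sqrt T$.

Since $\cK$ is compact, it suffices to prove (ii) along sequences $T_n\to\infty$ and $s_n\to s$ in $\cK$. By (b) and \eqref{Rtail}, $\bar u_{T_n}-\Delta_{T_n}/I(s_n)\to0$ in probability under the parameter $s_n$. By Corollary \ref{CLT}, $\bar u_{T_n}$ then converges in distribution to $I(s)^{-1/2}\zeta$, and so of course does $I(s_n)^{-1/2}\zeta$. Both sequences have uniformly Gaussian tails, and the limit law does not charge the discontinuities of $g$. So the expectations of $g$ along both sequences converge to $\mathbb{E}[g(I(s)^{-1/2}\zeta)]$. This proves (ii), and also shows that this expectation is continuous in $s$.

A loss $\ell\in\mathscr{W}_p$ has at most countably many discontinuities, so (ii) applies with $g=\ell$ and $\cK=[s_0-\delta,s_0+\delta]$ for small $\delta$. The inner limit in \eqref{Eff} thus equals $\sup_{|s-s_0|<\delta}\mathbb{E}[\ell(I(s)^{-1/2}\zeta)]$, and continuity gives \eqref{Eff}.

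In the stationary case take $\lambda(dx)=x^{\theta_1-1}(1-x)^{\theta_2-1}dx$ and $\nu(s,x)=e^{sx}/G_s$, so that N1 is clear. Since $\partial_s\log\nu(s,x)=x-\int_0^1yf_s(y)\,dy\in[-1,1]$, we have
\begin{equation}\label{Stat}
|\log\nu(s',x)-\log\nu(s,x)|\leq|s'-s|.
\end{equation}
The integral in N2 is therefore at most $(e^{|s'-s|/2}-1)^2\leq e^D|s'-s|^2/4$.
\end{proof}

It remains to prove the pathwise statement.

\begin{proof}[Proof of Proposition \ref{Pathwise}]
Let $\pi=1_{\bar\cS}$ for the ML estimator and $\pi=p1_\cS$ for the Bayesian one. In both cases $\pi$ is bounded, and is continuous and positive on $\cS$. Define
\[
q(u)=\pi\Big(s+\frac u{\sqrt T}\Big)Z_{T,s}(u),\qquad \psi(v)=\int_{\mathbb{R}}\ell(v-u)\,q(u)\,du,
\]
with $q(u)=0$ if $s+u/\sqrt T\notin\bar\cS$. All we use about the estimators is that, whenever $s+w/\sqrt T\in\cS$,
\begin{equation}\label{Opt}
q(\bar u_T)\geq q(w)\quad\text{(ML)},\qquad\qquad\psi(\bar u_T)\leq\psi(w)\quad\text{(Bayesian)}.
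\end{equation}
In the Bayesian case we also fix $0<a<b$ with $\ell(a)<\ell(b)$, which is possible because $\ell(0+)=0$ and $\ell\not\equiv0$.

\medskip
\noindent\emph{Step 1: two bounds on $q$.} Let $\kappa=\frac14\min_\cK I>0$. If $q(u)\neq0$ then $|u|\leq D\sqrt T$, so $u^2|J_T-I(s)|\leq DR|u|$. Consequently
\[
u\Delta_T-\frac{u^2}2J_T\leq(1+D)R|u|-2\kappa u^2\leq CR^2-\kappa u^2.
\]
By \eqref{rho}, $\rho\leq(1+\sqrt{DY})^2\leq(1+D)e^{R^2}$. As $R\geq1$, \eqref{Z} now gives
\begin{equation}\label{Upper}
q(u)\leq e^{CR^2-\kappa u^2}\qquad\text{for all }u\in\mathbb{R}.
\end{equation}
Next choose $\eta\in(0,\frac14]$, with $\eta\leq a$ in the Bayesian case, such that $\pi\geq\eta$ at all points within distance $\eta$ of $\cK$. If $|u|\leq\eta e^{-R^2}$, then each of $Y|u|$, $|u\Delta_T|$ and $u^2J_T/2$ is at most $\frac14$. In particular $\rho(s+u/\sqrt T)\geq\frac14$ by \eqref{rho}, and so
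\begin{equation}\label{Lower}
q(u)\geq\eta/8\qquad\text{for }|u|\leq\eta e^{-R^2}.
\end{equation}

\medskip
\noindent\emph{Step 2: proof of (a).} For the ML estimator, $\eta/8\leq q(0)\leq q(\bar u_T)\leq e^{CR^2-\kappa\bar u_T^2}$, which gives (a).

For the Bayesian estimator we may suppose that $|\bar u_T|\geq2b$. The difference $\ell(\bar u_T-u)-\ell(u)$ is then at least $\ell(b)-\ell(a)$ for $|u|\leq a$, is non-negative for $|u|\leq|\bar u_T|/2$, and is at least $-\ell(u)$ everywhere. Its integral against $q$ is $\psi(\bar u_T)-\psi(0)\leq0$. Hence, by \eqref{Lower} and \eqref{Upper},
\[
\big(\ell(b)-\ell(a)\big)\frac{\eta^2}4e^{-R^2}\leq\int_{|u|>|\bar u_T|/2}\ell(u)q(u)\,du\leq e^{CR^2-\kappa\bar u_T^2/8}\int_{\mathbb{R}}\ell(u)e^{-\kappa u^2/2}\,du.
\]
The last integral is a finite constant, and taking logarithms gives (a).

\medskip
\noindent\emph{Step 3: proof of (b).} Suppose (b) fails. Then there are $T_n\to\infty$, $s_n\in\cK$ and paths with $R\leq N$ for which $|\bar u_{T_n}-\Delta_{T_n}/I(s_n)|>\varepsilon$. By (a) we may pass to a subsequence along which $s_n\to s$, $\Delta_{T_n}\to\Delta$ and $\bar u_{T_n}\to v$, where $v\neq m:=\Delta/I(s)$. The bound $R\leq N$ forces $J_{T_n}\to I(s)$ and keeps $Y$ bounded. So by \eqref{Z} and \eqref{rho}, the corresponding functions $q_n$ converge locally uniformly to
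\[
q_\infty(u)=\pi(s)\,e^{u\Delta-u^2I(s)/2}=F(|u-m|),
\]
where $F$ is strictly decreasing. For large $n$ we may take $w=m$ in \eqref{Opt}. In the ML case this gives $q_\infty(v)\geq q_\infty(m)$, contradicting $v\neq m$.

In the Bayesian case, $\ell(\bar u_{T_n}-u)\to\ell(v-u)$ for all but countably many $u$. Dominated convergence, justified by \eqref{Upper}, gives
\[
\int_{\mathbb{R}}\big[\ell(u-v)-\ell(u-m)\big]F(|u-m|)\,du\leq0.
\]
Substitute $u\mapsto v+m-u$ and add the result to the original inequality:
\[
\int_{\mathbb{R}}\big[\ell(u-v)-\ell(u-m)\big]\big[F(|u-m|)-F(|u-v|)\big]\,du\leq0.
\]
The second factor has the sign of $|u-v|-|u-m|$, which vanishes only at $u=(v+m)/2$. The first factor has the same sign or is zero. So the first factor vanishes almost everywhere, and $\ell$ agrees almost everywhere with its translates by all multiples of $v-m\neq0$. This is impossible, since $\ell\leq\ell(a)$ on $[-a,a]$ while $\ell\geq\ell(b)>\ell(a)$ outside $[-b,b]$.
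\end{proof}

\begin{remark}
The theorem in \cite{SJKS} also asserts that the stationary distribution satisfies the tail condition we have dropped, namely $\Ps[|\log\rho(s+u/\sqrt T)|>I(s)u^2/12]\leq C_1|u|^{-M}$ for each $M\geq2$. This follows from \eqref{Stat}. For $T\geq1$ the event is empty once $|u|\geq12/I(s)$, so $C_1=(12/\min_{\bar\cS}I)^M$ will do.
\end{remark}

\section{Discussion}\label{Discussion}

We have proved the theorem of \cite{SJKS} for all positive mutation rates, any bounded open parameter set, and all the initial distributions and loss functions allowed there. The vanishing of the diffusion coefficient matters only in Appendix \ref{Appendix}, where one change of variables deals with regular and entrance boundaries alike. Proposition \ref{Pathwise} uses nothing about the process except the form \eqref{Z} of the likelihood ratio and the bound on $J_T$, so it may be useful for other models whose drift is linear in the parameter.

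The article \cite{SJKS} also gives ergodicity criteria for general diffusions on an interval, and local asymptotic normality jointly in selection and mutation. These results are of separate interest, and we have neither used nor reproved them. Our argument does not extend as it stands to unknown mutation rates, because the observed information then involves the unbounded functions $(1-x)/x$ and $x/(1-x)$. For that problem see \cite{Jenkins}.

\appendix

\section{Proof of Theorem \ref{Erg}}\label{Appendix}

\begin{proof}
Let $h_s=\sigma^2/4-I(s)$, so that $\int_0^1h_sf_s=0$. For $0<x<1$ define
\[
\phi_s(x)=\frac2{\sigma^2(x)f_s(x)}\int_0^xh_s(y)f_s(y)\,dy=-\frac2{\sigma^2(x)f_s(x)}\int_x^1h_s(y)f_s(y)\,dy.
\]
Since $(\sigma^2f_s)'=2\mu(s,\cdot)f_s$, differentiating $\sigma^2f_s\phi_s$ gives
\begin{equation}\label{Poisson}
\tfrac12\sigma^2\phi_s'+\mu(s,\cdot)\phi_s=h_s.
\end{equation}
The substitution $y=xz$ turns the first expression for $\phi_s$ into
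\[
\phi_s(x)=\frac2{(1-x)^{\theta_2}}\int_0^1h_s(xz)\,e^{sx(z-1)}z^{\theta_1-1}(1-xz)^{\theta_2-1}\,dz,
\]
which is smooth in $(s,x)\in\mathbb{R}\times[0,1)$ because $\theta_1>0$. In the same way, substituting $1-y=(1-x)z$ in the second expression shows smoothness on $\mathbb{R}\times(0,1]$. So \eqref{Poisson} holds on all of $[0,1]$, and $|\phi_s(x)|\leq B$ on $\bar\cS\times[0,1]$ for some constant $B$. It\^o's formula for a primitive of $\phi_s$ now gives
\[
T\big(J_T-I(s)\big)=\int_0^Th_s(X_t)\,dt=\int_{X_0}^{X_T}\phi_s(x)\,dx-\int_0^T\phi_s(X_t)\sigma(X_t)\,dW_t.
\]
For $T\geq1$ it follows that $\sqrt T|J_T-I(s)|\leq B+|M_T|$, where $M$ is a continuous martingale with $M_0=0$ and $\langle M\rangle_T\leq B^2/4$. The result follows from \eqref{ExpMart}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} C.~Aeckerle-Willems and C.~Strauch. Concentration of scalar ergodic diffusions and some statistical implications. arXiv:1807.11331, 2018.

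\bibitem{Anderson} T.~W. Anderson. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.}, 6:170--176, 1955.

\bibitem{Bhatt} R.~N. Bhattacharya. On the functional central limit theorem and the law of the iterated logarithm for Markov processes. \emph{Z. Wahrsch. Verw. Gebiete}, 60:185--201, 1982.

\bibitem{ChoiLi} M.~C.~H. Choi and E.~Li. A Hoeffding's inequality for uniformly ergodic diffusion process. arXiv:1903.10125, 2019.

\bibitem{Geyer} C.~J. Geyer. Asymptotics of maximum likelihood without the LLN or CLT or sample size going to infinity. arXiv:1206.4762, 2012.

\bibitem{GO} P.~W. Glynn and D.~Ormoneit. Hoeffding's inequality for uniformly ergodic Markov chains. \emph{Statist. Probab. Lett.}, 56:143--146, 2002.

\bibitem{IH} I.~A. Ibragimov and R.~Z. Has'minskii. \emph{Statistical Estimation: Asymptotic Theory}. Springer, 1981.

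\bibitem{IW} N.~Ikeda and S.~Watanabe. \emph{Stochastic Differential Equations and Diffusion Processes}. North-Holland, second edition, 1989.

\bibitem{Jenkins} P.~A. Jenkins. The mutual arrangement of Wright--Fisher diffusion path measures and its impact on parameter estimation. arXiv:2410.15955, 2024.

\bibitem{Kuto} Y.~A. Kutoyants. \emph{Statistical Inference for Ergodic Diffusion Processes}. Springer, 2004.

\bibitem{Ogihara} T.~Ogihara. On asymptotic properties of Bayes type estimators with general loss functions. arXiv:1312.7795, 2013.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Springer, third edition, 1999.

\bibitem{Riesz} F.~Riesz. Untersuchungen \"uber Systeme integrierbarer Funktionen. \emph{Math. Ann.}, 69:449--497, 1910.

\bibitem{SJKS} J.~Sant, P.~A. Jenkins, J.~Koskela, and D.~Span\`o. Convergence of likelihood ratios and estimators for selection in non-neutral Wright--Fisher diffusions. \emph{Scand. J. Stat.}, 49, 2022. Numbering refers to arXiv:2001.03527.

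\bibitem{Watterson} G.~A. Watterson. Estimating and testing selection: the two-alleles, genic selection diffusion model. \emph{Adv. Appl. Probab.}, 11:14--30, 1979.

\bibitem{Yoshida} N.~Yoshida. Simplified quasi-likelihood analysis for a locally asymptotically quadratic random field. arXiv:2102.12460, 2021.

\end{thebibliography}

\end{document}
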